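\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Stationary solutions to the fragmentation-diffusion equation]{The Fragmentation Equation with Size Diffusion: A Short Route to the Behavior of Stationary Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short and self-contained proof is given of a theorem of Lauren\c{c}ot and Walker on the stationary solution to the fragmentation equation with size diffusion. Integrating the equation twice produces a positive kernel, from which both the small size behavior and a comparison principle follow. The comparison principle gives uniqueness and, applied to one family of explicit functions, the two stretched exponential bounds for large sizes. Existence follows from a closed formula. The argument also improves the algebraic factor in the upper bound and removes one assumption for small sizes.
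\end{abstract}

\maketitle

\section{Introduction}

In \cite{FJMOS}, size distributions of ice crystals and of $\alpha$-helices in proteins are modeled by particles which break up while their size diffuses. A steady state $f$ of this model solves
\begin{subequations}\label{SFD}
\begin{align}
-f''(x)+a(x)f(x) & =\int_x^\infty a(y)b(x,y)f(y)\,\dd y\,,\qquad x>0\,, \label{SFDa}\\
f(0) & =0\,. \label{SFDb}
\end{align}
\end{subequations}
Throughout, the overall fragmentation rate $a$ and the daughter distribution function $b$ are
\begin{subequations}\label{coef}
\begin{equation}
a(x)=\mathfrak{a}x^\gamma\,,\qquad b(x,y)=\frac1y\,h\Big(\frac xy\Big)\,,\qquad 0<x<y\,,
\end{equation}
where $\mathfrak{a}>0$, $\gamma\ge0$, and $h$ is a measurable function on $(0,1)$ with
\begin{equation}\label{mass}
h\ge 0\,,\qquad \int_0^1 zh(z)\,\dd z=1\,.
\end{equation}
\end{subequations}

For $h\equiv2$, the steady state is expressed in \cite{FJMOS} by Bessel functions. Existence for wider classes of coefficients is shown in \cite{Lau,LW1}, and \cite{LW1} also proves uniqueness, in a semigroup framework. Building on this, Lauren\c{c}ot and Walker \cite[Theorem~1.2]{LW2} describe the steady state for small and large sizes. Our purpose is a short proof of their theorem, existence and uniqueness included.

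Set $X_m:=L_1((0,\infty),x^m\dd x)$ and $M_m(f):=\int_0^\infty x^mf(x)\,\dd x$. By a \emph{solution} to \eqref{SFD} we mean a function $f\in C([0,\infty))\cap W_{1,loc}^2(0,\infty)$ with $af\in X_1$ which satisfies \eqref{SFDa} a.e.\ and \eqref{SFDb}. No sign is imposed, and this class contains the one used in \cite{LW2}. We also put
\begin{equation*}
\alpha:=\frac{\gamma+2}{2}\,,\qquad H(z):=\int_0^z yh(y)\,\dd y\,,\quad z\in[0,1]\,.
\end{equation*}

\begin{theorem}\label{Thm}
Assume \eqref{coef}. Then \eqref{SFD} has exactly one solution $f$ with $M_1(f)=1$. It is positive and smooth on $(0,\infty)$ and has the following properties.
\begin{itemize}
\item[(a)] {\bf Large size behavior:} Suppose that, for some $\chi>0$ and $m_0\ge1$,
\begin{equation}\label{chi}
\int_0^1 z^mh(z)\,\dd z\le\frac{\chi}{m}\,,\qquad m\ge m_0\,.
\end{equation}
Then every $\mu>(\alpha+\chi-1)/2$ admits a constant $\kappa_\mu>0$ such that
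\begin{equation}\label{large}
f(1)\,x^{-\gamma/4}e^{-\sqrt{\mathfrak{a}}(x^\alpha-1)/\alpha}\le f(x)\le\kappa_\mu\,x^{1-\alpha+\mu}e^{-\sqrt{\mathfrak{a}}x^\alpha/\alpha}\,,\qquad x\ge1\,.
\end{equation}
\item[(b)] {\bf Small size behavior:} If $h\in L_1(0,1)$, then $f(x)\sim\ell_0x$ as $x\to0$ for some $\ell_0>0$. If $h\notin L_1(0,1)$ and, for some $\lambda\in[-1,0]$,
\begin{equation}\label{RV}
H\Big(\frac zy\Big)\sim y^\lambda H(z)\ \text{ as }\ z\to0\ \text{ for all }\ y>0\,,
\end{equation}
then
\begin{equation*}
f(x)\sim\Lambda_0\,x\int_x^1\frac{H(y)}{y^2}\,\dd y\ \text{ as }\ x\to0\,,\qquad \Lambda_0:=M_{1+\lambda}(af)\in(0,\infty)\,.
\end{equation*}
\end{itemize}
\end{theorem}

Theorem~\ref{Thm} contains \cite[Theorem~1.2]{LW2}. There, the lower bound is smaller by the factor $e^{-\sqrt{\mathfrak{a}}/\alpha}$, the upper bound has $x^{1+\alpha+\mu}$ in place of $x^{1-\alpha+\mu}$, and \eqref{RV} is accompanied by the further assumption $H(z/y)\le y^\lambda(y+1)H(z)$. The results of \cite{LW2} for coefficients not of the form \eqref{coef} are not revisited.

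The longest step in \cite{LW2} is the upper bound. It is obtained by summing a recursive inequality for moments into an exponential moment, which is then converted into a pointwise estimate. We replace all of this by the observation that the full nonlocal operator obeys a comparison principle on every half-line, and that \eqref{chi} makes the right-hand side of \eqref{large} a supersolution for large $x$. The same principle gives the lower bound and uniqueness. Existence comes from an explicit formula, so that neither semigroups nor compactness are needed.

No result from the literature is used in the proof, but several ideas have antecedents. The representation \eqref{rep} below is the case $\theta=0$ of \cite[Lemma~2.4]{LW2}, and the subsolution in Section~\ref{SecLow} is that of \cite[Lemma~4.2]{LW2}. Our proof of (b) is a variant of the dominated convergence argument in \cite[Proposition~3.4]{LW2}. The proof of the comparison principle is an elementary form of Kato's inequality \cite{Kat}, which is also a tool in \cite{LW1}, where \eqref{taylor} appears as well. Barrier functions are used for dual eigenfunctions of growth-fragmentation equations in \cite{BCG,CCM}. Finally, the random series \eqref{J} is a perpetuity \cite{Ver} which describes self-similar solutions to the fragmentation equation without diffusion in \cite{BT}, and averaging a heat kernel over a random time yields the stationary law of Brownian motion with partial resetting in \cite{GPST}.

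Section~\ref{SecPre} contains the integral identity, the comparison principle, and the construction of $f$. Parts (b) and (a) of Theorem~\ref{Thm} are proved in Sections~\ref{SecSmall} and~\ref{SecLarge}. Section~\ref{SecEx}, which is not part of the proof, shows that the threshold on $\mu$ cannot be lowered.

\section{Preliminary Results}\label{SecPre}

We write \eqref{SFDa} as $Lf=0$, where $Lv:=-v''+av-Gv$ and
\begin{equation}\label{G}
Gv(x):=\int_x^\infty a(y)b(x,y)v(y)\,\dd y=a(x)\int_0^1z^{-\gamma-1}v\Big(\frac xz\Big)h(z)\,\dd z\,.
\end{equation}
For $t\in(0,1)$, define
\begin{equation}\label{U}
U(t):=\int_t^1\frac{H(y)}{y^2}\,\dd y=\int_0^1\min\Big\{1-z,\frac{z(1-t)}{t}\Big\}h(z)\,\dd z\,,
\end{equation}
the two expressions being equal by Tonelli's theorem, and set $U(t):=0$ for $t\ge1$. By \eqref{mass} and dominated convergence,
\begin{equation}\label{U0}
0<tU(t)\le1\ \text{ for }\ t\in(0,1)\,,\qquad \lim_{t\to0}tU(t)=0\,.
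\end{equation}

Let $r>0$. For $y>r$ and $t=r/y$, it follows from \eqref{mass} that
\begin{equation*}
y-r-\int_r^y(x-r)b(x,y)\,\dd x=y\int_0^1\big[z(1-t)-(z-t)_+\big]h(z)\,\dd z=rU\Big(\frac ry\Big)\,.
\end{equation*}
Now, if $xav$ is integrable on $(r,\infty)$, then so is $xGv$, since $\int_0^yxb(x,y)\,\dd x=y$. Fubini's theorem therefore gives the identity on which the paper rests:
\begin{equation}\label{key}
\int_r^\infty(x-r)\,(av-Gv)(x)\,\dd x=r\int_r^\infty U\Big(\frac ry\Big)a(y)v(y)\,\dd y\,.
\end{equation}

Let $\mathcal{D}$ be the space of all $v\in W_{1,loc}^2(0,\infty)$ such that $xav$ and $xv''$ are integrable on $(1,\infty)$. Every $v\in\mathcal{D}$ is $C^1$ on $(0,\infty)$ and satisfies
\begin{equation}\label{taylor}
v(r)=\int_r^\infty(x-r)v''(x)\,\dd x\,,\qquad r>0\,.
\end{equation}
Indeed, the difference of the two sides is affine. It vanishes because the left-hand side is integrable at infinity and the right-hand side tends to zero. From \eqref{taylor} and its derivative we get
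\begin{equation}\label{infty}
|v(r)|+r|v'(r)|\le\int_r^\infty x|v''(x)|\,\dd x\longrightarrow0\ \text{ as }\ r\to\infty\,.
\end{equation}

\begin{lemma}\label{LemRep}
Let $f\in W_{1,loc}^2(0,\infty)$ satisfy $af\in X_1$ and $Lf=0$. Then $f\in\mathcal{D}$,
\begin{equation}\label{rep}
f(x)=x\int_0^\infty U\Big(\frac xy\Big)a(y)f(y)\,\dd y\,,\qquad x>0\,,
\end{equation}
and $f(x)\to0$ as $x\to0$.
\end{lemma}

\begin{proof}
Since $f''=af-Gf\in X_1$, we have $f\in\mathcal{D}$, and \eqref{rep} follows from \eqref{key} and \eqref{taylor}. By \eqref{U0}, $xU(x/y)$ is at most $y$ and tends to zero with $x$. Dominated convergence gives the limit.
\end{proof}

\begin{lemma}[Comparison principle]\label{LemCP}
Let $r>0$ and $v\in\mathcal{D}$. If $v(r)\le0$ and $Lv\le0$ a.e.\ in $(r,\infty)$, then $v\le0$ in $[r,\infty)$.
\end{lemma}

\begin{proof}
Let $(x_1,x_2)$ be a component of the open set $P:=\{x>r:v(x)>0\}$. Then $v(x_1)=0\le v'(x_1)$, and either $v(x_2)=0\ge v'(x_2)$, or $x_2=\infty$ and \eqref{infty} applies. In both cases,
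\begin{equation*}
\int_{x_1}^{x_2}(x-r)v''(x)\,\dd x=\Big[(x-r)v'(x)-v(x)\Big]_{x_1}^{x_2}\le0\,.
\end{equation*}
Moreover, $av_+-Gv_+\le av-Gv\le v''$ a.e.\ in $P$, while $av_+-Gv_+\le0$ in $(r,\infty)\setminus P$. Applying \eqref{key} to $v_+$ and summing over the components of $P$, we obtain
\begin{equation*}
r\int_r^\infty U\Big(\frac ry\Big)a(y)v_+(y)\,\dd y\le\int_P(x-r)v''(x)\,\dd x\le0\,.
\end{equation*}
As $U>0$ in $(0,1)$, this forces $v_+=0$ in $(r,\infty)$.
\end{proof}

To construct the solution, set $\theta:=\gamma+2$ and
\begin{equation*}
k(x,t):=x\,t^{-1-1/\theta}\exp\Big(-\frac{\mathfrak{a}x^\theta}{\theta^2t}\Big)\,,\qquad x,t>0\,.
\end{equation*}
Let $E_0,E_1,\dots$ and $Z_1,Z_2,\dots$ be independent random variables, each $E_n$ having density $e^{-s}$ on $(0,\infty)$ and each $Z_n$ having density $zh(z)$ on $(0,1)$. The series
\begin{equation}\label{J}
J:=E_0+\sum_{n=1}^\infty(Z_1\cdots Z_n)^\theta E_n
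\end{equation}
has expectation $1/(1-\E[Z_1^\theta])<\infty$, so that $0<J<\infty$ almost surely.

\begin{proposition}\label{PropEU}
The function $g(x):=\E[k(x,J)]$, extended by $g(0):=0$, is a solution to \eqref{SFD}. It is positive and smooth on $(0,\infty)$, it belongs to $X_1$, and every solution to \eqref{SFD} is a multiple of it.
\end{proposition}

\begin{proof}
\emph{Existence.} Writing $\sigma=\mathfrak{a}x^\theta/(\theta^2t)$, we compute
\begin{equation}\label{k}
\partial_x^2k=\frac{\theta\sigma(\theta\sigma-\theta-1)}{x^2}\,k=a(x)\,\partial_tk\,,\qquad k(x,z^\theta t)=z^{-\theta}k\Big(\frac xz,t\Big)\,.
\end{equation}
For $x$ in a compact subset of $(0,\infty)$, the function $k$ and each of its derivatives are bounded uniformly in $t>0$. Thus $g$ is positive and smooth, and may be differentiated under the expectation.

By \eqref{J}, $J=E_0+Z_1^\theta\tilde J$, where $E_0$, $Z_1$, $\tilde J$ are independent and $\tilde J$ has the law of $J$. If $\varphi\in C^1(0,\infty)$ is bounded together with $\varphi'$, an integration by parts gives $\E[\varphi'(E_0+t)]=\E[\varphi(E_0+t)]-\varphi(t)$ for $t>0$. Inserting $t=Z_1^\theta\tilde J$ and averaging, we find
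\begin{equation*}
\E[\varphi'(J)]=\E[\varphi(J)]-\int_0^1\E[\varphi(z^\theta J)]\,zh(z)\,\dd z\,.
\end{equation*}
With $\varphi=k(x,\cdot)$, this identity, \eqref{k}, and \eqref{G} yield
\begin{equation*}
g''(x)=a(x)\,\E[\partial_tk(x,J)]=a(x)g(x)-a(x)\int_0^1z^{1-\theta}g\Big(\frac xz\Big)h(z)\,\dd z=(ag-Gg)(x)\,.
\end{equation*}
The substitution $x=t^{1/\theta}y$ shows that $\int_0^\infty xa(x)k(x,t)\,\dd x$ is finite and independent of $t$. Hence $ag\in X_1$, and $g(x)\to0$ as $x\to0$ by Lemma~\ref{LemRep}. So $g$ is a solution, and $g\in X_1$ because $a\ge\mathfrak{a}$ on $(1,\infty)$.

\emph{Uniqueness.} Let $u$ be a solution and $r>0$. The function $v:=u-u(r)g/g(r)$ lies in $\mathcal{D}$ by Lemma~\ref{LemRep}, with $Lv=0$ and $v(r)=0$. Lemma~\ref{LemCP}, applied to $\pm v$, shows that $u/g$ is constant on $[r,\infty)$. As $r$ is arbitrary, $u$ is a multiple of $g$.
\end{proof}

This proves the first assertions of Theorem~\ref{Thm}. From now on, $f:=g/M_1(g)$.

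\section{Small Size Behavior}\label{SecSmall}

\begin{proof}[Proof of Theorem~\ref{Thm}~{\bf (b)}]
Let $0<x\le1/2$. By \eqref{rep},
\begin{equation}\label{quot}
\frac{f(x)}{xU(x)}=\int_0^\infty\frac{U(x/y)}{U(x)}\,a(y)f(y)\,\dd y\,.
\end{equation}
For $t=x/y$ we have $(1-t)/t\le y/x\le2y(1-x)/x$, so that the second formula in \eqref{U} gives
\begin{equation*}
U(x/y)\le\max\{1,2y\}\,U(x)\,,\qquad y>0\,.
\end{equation*}
Since $af$ belongs to $X_1$ and is bounded on $(0,1)$, dominated convergence applies in \eqref{quot}. It remains to find the limit of $U(x/y)/U(x)$ as $x\to0$. By monotone convergence in \eqref{U},
\begin{equation*}
U(0+)=\int_0^1(1-z)h(z)\,\dd z\in(0,\infty]\,,
\end{equation*}
and this is finite if and only if $h\in L_1(0,1)$.

If $h\in L_1(0,1)$, then $U(x/y)/U(x)\to1$. Hence $f(x)\sim\ell_0x$ with $\ell_0:=U(0+)M_0(af)>0$.

If $h\notin L_1(0,1)$, then $U(0+)=\infty$. In particular, $h$ does not vanish a.e.\ near zero, so that $H>0$ in $(0,1]$. L'Hospital's rule and \eqref{RV} give
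\begin{equation*}
\lim_{x\to0}\frac{U(x/y)}{U(x)}=\lim_{x\to0}\frac{yH(x/y)}{H(x)}=y^{1+\lambda}\,,\qquad y>0\,.
\end{equation*}
Hence $f(x)\sim M_{1+\lambda}(af)\,xU(x)$, and $M_{1+\lambda}(af)$ is finite and positive.
\end{proof}

\section{Large Size Behavior}\label{SecLarge}

For $p\in\mathbb{R}$ and $x>0$, set
\begin{equation*}
\xi=\xi(x):=\sqrt{\mathfrak{a}}\,x^\alpha\,,\qquad w_p(x):=x^pe^{-\xi/\alpha}\,.
\end{equation*}
Then $w_p\in\mathcal{D}$. Since $xw_p'=(p-\xi)w_p$ and $x^2a=\xi^2$,
\begin{equation}\label{w}
x^2\big(-w_p''+aw_p\big)=\big[(2p+\alpha-1)\xi-p(p-1)\big]w_p\,.
\end{equation}
We prove Theorem~\ref{Thm}~{\bf (a)} by comparing $f$ with $w_p$ for two values of $p$.

\subsection{Lower Bound}\label{SecLow}

Take $p=-\gamma/4$. Then $2p+\alpha-1=0$ and $p(p-1)\ge0$, so that $Lw_p\le-w_p''+aw_p\le0$ by \eqref{w}. Lemma~\ref{LemCP} with $r=1$ and $v=f(1)w_p/w_p(1)-f$ gives the first inequality in \eqref{large}.\qed

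\subsection{Upper Bound}

Take $p=1-\alpha+\mu$. The inequality $z^{-\alpha}-1\ge-\alpha\ln z$ implies that
\begin{equation*}
\frac{w_p(x/z)}{w_p(x)}=z^{-p}\exp\Big(-\frac{\xi}{\alpha}\,(z^{-\alpha}-1)\Big)\le z^{\xi-p}\,,\qquad z\in(0,1)\,.
\end{equation*}
As soon as $\xi-p-\gamma-1\ge m_0$, we deduce from \eqref{G} and \eqref{chi} that
\begin{equation*}
x^2Gw_p\le\xi^2w_p\int_0^1z^{\xi-p-\gamma-1}h(z)\,\dd z\le\frac{\chi\,\xi^2}{\xi-p-\gamma-1}\,w_p\,.
\end{equation*}
Together with \eqref{w}, this gives
\begin{equation*}
\liminf_{x\to\infty}\frac{x^2Lw_p}{\xi w_p}\ge2p+\alpha-1-\chi=2\mu+1-\alpha-\chi>0\,.
\end{equation*}
Thus $Lw_p\ge0$ in $(r,\infty)$ for some $r\ge1$. Lemma~\ref{LemCP} with $v=f-f(r)w_p/w_p(r)$ shows that $f/w_p$ is bounded on $[r,\infty)$. It is bounded on $[1,r]$ by continuity, and the second inequality in \eqref{large} follows. The proof of Theorem~\ref{Thm} is complete.\qed

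\begin{remark}
Under \eqref{chi}, the further properties of $f$ listed in \cite[Proposition~2.1]{LW2} are now immediate. By \eqref{large} and continuity at zero, $f$ and $af$ lie in $X_m$ for all $m>-1$. For $m\ge1$ we have $M_m(Gf)\le M_m(af)$, whence $f''\in X_m$. Finally, $f(x)$ and $xf'(x)$ vanish at infinity by \eqref{infty}.
\end{remark}

\section{Explicit Solutions}\label{SecEx}

Let $h(z)=(\nu+2)z^\nu$ with $\nu\in(-2,0]$. Then $J$ has the gamma distribution with shape parameter $1+(\nu+2)/\theta$, see \cite[Example~1]{BT}. By Proposition~\ref{PropEU} and \cite[Equation~10.32.10]{DLMF}, there are positive constants $c_1$ and $c_2$ such that
\begin{equation*}
f(x)=c_1x\int_0^\infty t^{(\nu+1)/\theta-1}\exp\Big(-t-\frac{\mathfrak{a}x^\theta}{\theta^2t}\Big)\,\dd t=c_2\,x^{(\nu+3)/2}K_{|\nu+1|/\theta}\Big(\frac{\sqrt{\mathfrak{a}}\,x^\alpha}{\alpha}\Big)\,,
\end{equation*}
where $K_\rho$ is the modified Bessel function of the second kind. These are the solutions found in \cite[Proposition~1.1]{LW2}.

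If $\nu\in[-1,0]$, then \eqref{chi} holds with $\chi=\nu+2$. By \cite[Equation~10.25.3]{DLMF}, $f(x)$ is asymptotic as $x\to\infty$ to a positive multiple of $x^{(1-\alpha+\chi)/2}e^{-\sqrt{\mathfrak{a}}x^\alpha/\alpha}$. The upper bound in \eqref{large} therefore fails in this case for every $\mu<(\alpha+\chi-1)/2$.

\begin{thebibliography}{99}

\bibitem{BCG} D.~Balagu\'e, J.~A. Ca\~nizo, and P.~Gabriel, \emph{Fine asymptotics of profiles and relaxation to equilibrium for growth-fragmentation equations with variable drift rates}, Kinet. Relat. Models, 6 (2013), pp.~219--243.

\bibitem{BT} W.~Biedrzycka and M.~Tyran-Kami\'nska, \emph{Self-similar solutions of fragmentation equations revisited}, Discrete Contin. Dyn. Syst. Ser. B, 23 (2018), pp.~13--27. arXiv:1702.07293.

\bibitem{CCM} M.~J. C\'aceres, J.~A. Ca\~nizo, and S.~Mischler, \emph{Rate of convergence to an asymptotic profile for the self-similar fragmentation and growth-fragmentation equations}, J. Math. Pures Appl., 96 (2011), pp.~334--362.

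\bibitem{FJMOS} J.~Ferkinghoff-Borg, M.~H. Jensen, J.~Mathiesen, P.~Olesen, and K.~Sneppen, \emph{Competition between diffusion and fragmentation: An important evolutionary process of nature}, Phys. Rev. Lett., 91 (2003), 266103.

\bibitem{GPST} T.~Grzywny, Z.~Palmowski, K.~Szczypkowski, and B.~Trojan, \emph{Stationary states for stable processes with partial resetting}, arXiv:2412.15626 (2024).

\bibitem{Kat} T.~Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math., 13 (1972), pp.~135--148.

\bibitem{Lau} Ph.~Lauren\c{c}ot, \emph{Steady states for a fragmentation equation with size diffusion}, in Nonlocal Elliptic and Parabolic Problems, Banach Center Publ., 66 (2004), pp.~211--219.

\bibitem{LW1} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{The fragmentation equation with size diffusion: Well-posedness and long-term behavior}, arXiv:2104.14798 (2021).

\bibitem{LW2} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{The fragmentation equation with size diffusion: Small and large size behavior of stationary solutions}, arXiv:2105.10166 (2021).

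\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov}.

\bibitem{Ver} W.~Vervaat, \emph{On a stochastic difference equation and a representation of non-negative infinitely divisible random variables}, Adv. in Appl. Probab., 11 (1979), pp.~750--783.

\end{thebibliography}

\end{document}
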